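\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}

\begin{document}

\title{A short proof of the endpoint shift theorem for the Laplacian in polygonal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melenk and Rojik showed that the shift theorem for the Poisson equation at a plane corner extends to the critical exponent $\lambda$ if the data are measured in $B^{\lambda-1}_{2,1}$ and the solution in $B^{\lambda+1}_{2,\infty}$. We give a short proof of this result. A dilation reduces it to an estimate for smooth data, which follows from Wirtinger's inequality. One argument covers all angles and Dirichlet, Neumann, and mixed boundary conditions. Neither the Mellin calculus nor stress intensity functionals are needed.
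\end{abstract}

\keywords{Besov spaces, corner domains, shift theorem, energy decay}
\subjclass[2020]{35J25, 35B65}

\maketitle

\section{Introduction}

On a smooth domain, the solution of $-\Delta u=f$ with homogeneous Dirichlet conditions gains two derivatives over the data:
\begin{equation}\label{eq:classical}
\|u\|_{H^{s+1}}\lesssim\|f\|_{H^{s-1}},\qquad s\ge0 .
\end{equation}
A corner of a polygon restricts this shift theorem to $s<\lambda$, where $\lambda$ is the exponent of the leading corner singularity, \cite{Grisvard}. For $s=\lambda$ the estimate \eqref{eq:classical} fails in general. Melenk and Rojik \cite[Thm.~1.1]{MR} proved the substitute
\begin{equation}\label{eq:endpoint}
f\in B^{\lambda-1}_{2,1}\quad\Longrightarrow\quad u\in B^{\lambda+1}_{2,\infty}
\end{equation}
near a corner of arbitrary angle, for Dirichlet, Neumann, and mixed conditions. This note gives an elementary proof of their theorem.

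Our starting point is that \eqref{eq:endpoint} is consistent with dilations of the corner. For this reason it suffices to study smooth right-hand sides, and there one can afford to lose derivatives. For a fixed integer $m>\lambda+1$ we show
\begin{equation}\label{eq:key-intro}
\|u\|_{B^{\lambda+1}_{2,\infty}}\lesssim h^{-\lambda}\bigl(\|u\|_{H^1}+h^{m+1}\|f\|_{H^m}\bigr),\qquad 0<h\le1 .
\end{equation}
The proof of \eqref{eq:endpoint} has three parts:
(i) for $f\in H^m$, a differential inequality for the energy bounds the growth of $\nabla^m u$ at the corner;
(ii) this bound, dilated by $h$, gives \eqref{eq:key-intro} when $u$ is compared with its translates;
(iii) a general $f\in B^{\lambda-1}_{2,1}$ is a sum of functions $f_i\in H^m$ for which the bounds \eqref{eq:key-intro} with $h=2^{-i}$ are summable.

For Lipschitz domains with Dirichlet or Neumann conditions, \eqref{eq:endpoint} holds with $1/2$ in place of $\lambda$, as Savar\'e \cite{Savare} showed by difference quotients. The critical exponent of the Dirichlet problem in polygons was studied by Bacuta, Bramble, and Xu \cite{BBX1,BBX2}, who used interpolation and multilevel theory under restrictions on the angles or the data. To our knowledge, the only earlier proof of the full statement is that of \cite{MR}. It starts from the expansion in singularity functions provided by the Mellin calculus, \cite{Kondratiev,Dauge}. It then needs embeddings of fractional Sobolev spaces into weighted spaces, fractional regularity of the remainder, Besov bounds for the singularity functions and the stress intensity functionals, and an interpolation lemma for the resulting splitting. These are combined separately for each boundary condition and for several ranges of the angle. Here the only regularity result taken from the literature is integer order regularity in a disc and a half-disc.

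The individual tools we use are known. Energy inequalities like the one in Lemma~\ref{lem:energy} are familiar from Saint-Venant's principle and its applications to corners, \cite{Oleinik,BK}. The removal of Taylor polynomials by polynomial or logarithmic solutions is classical, \cite{Kondratiev}, and our Lemma~\ref{lem:polynomial} is a variant of \cite[Lem.~2.4]{MR}. Besov regularity is inferred from the growth of higher derivatives in \cite[Sec.~4]{JK}, and translations along a cone are central to \cite{Savare}. Part (iii) is the $J$-method of Lions and Peetre \cite{LP}. In the form of a multiplicative inequality, it is applied in \cite{Savare} to the solution operator and in \cite[Lem.~2.6]{MR} to the stress intensity functional. What we add is the observation that dilating the crude estimate (i) yields the sharp inequality \eqref{eq:key-intro} for the solution itself.

We confine ourselves to the main theorem of \cite{MR} and do not discuss the $L^p$-variants in \cite[Sec.~5]{MR}.

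\subsection{Notation}

\subsubsection{Interpolation spaces}
Let $X_1\subset X_0$ be continuously embedded Banach spaces and put
\[
K(t,v):=\inf_{w\in X_1}\bigl(\|v-w\|_{X_0}+t\|w\|_{X_1}\bigr).
\]
For $\theta\in(0,1)$ and $q\in[1,\infty]$, the norm of $v$ in $X_{\theta,q}=(X_0,X_1)_{\theta,q}$ is the norm of $t^{-\theta}K(t,v)$ in $L^q((0,\infty),dt/t)$. From \cite[Chap.~3]{BL} we use the interpolation of bounded operators, the reiteration formula $(X_{\theta,q},X_1)_{\vartheta,1}=X_{(1-\vartheta)\theta+\vartheta,1}$ for $\vartheta\in(0,1)$, and the inequality
\begin{equation}\label{eq:interpolation}
t^\theta\|v\|_{X_{\theta,q}}\lesssim\|v\|_{X_0}+t\|v\|_{X_1},\qquad v\in X_1,\quad t>0 .
\end{equation}
Moreover, for fixed $\mu>1$, every $g\in X_{\theta,1}$ is the sum in $X_0$ of a series $\sum_{i\ge0}g_i$ with $g_i\in X_1$ and
\begin{equation}\label{eq:J}
\sum_{i\ge0}\mu^{i\theta}\bigl(\|g_i\|_{X_0}+\mu^{-i}\|g_i\|_{X_1}\bigr)\lesssim\|g\|_{X_{\theta,1}} .
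\end{equation}
Indeed, one takes $g_0=w_0$ and $g_i=w_i-w_{i-1}$, where $w_i$ realizes $K(\mu^{-i},g)$ up to a factor $2$.

\subsubsection{Sobolev and Besov spaces}
Let $D\subset\R^2$ be a bounded Lipschitz domain. The space $H^s(D)$ consists of the restrictions to $D$ of elements of $H^s(\R^2)$, and $\widetilde H^s(D)$ of the elements of $H^s(\R^2)$ supported in $\overline D$. One has $\widetilde H^{-1}(D)=(H^1(D))^\star$, \cite[Thm.~3.30]{McLean}. For $s_1<s_2$ and $s=(1-\theta)s_1+\theta s_2$, the Besov spaces are
\[
B^s_{2,q}(D):=(H^{s_1}(D),H^{s_2}(D))_{\theta,q},\qquad
\widetilde B^s_{2,q}(D):=(\widetilde H^{s_1}(D),\widetilde H^{s_2}(D))_{\theta,q}.
\]
For $q=2$ they equal $H^s(D)$ and $\widetilde H^s(D)$, \cite[Thms.~B.8, B.9]{McLean}, and by reiteration they do not depend on $s_1$, $s_2$. For $|s|<1/2$ the spaces $H^s(D)$ and $\widetilde H^s(D)$ coincide by \cite[Cor.~1.4.4.5]{Grisvard} and duality. Therefore
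\begin{equation}\label{eq:tilde}
B^s_{2,q}(D)=\widetilde B^s_{2,q}(D),\qquad |s|<1/2 .
\end{equation}
We write $\nabla^jv$ for the collection of all derivatives of order $j$ and recall that $\|v\|_{L^2(D)}+\|\nabla^jv\|_{L^2(D)}$ is an equivalent norm on $H^j(D)$. Without loss of generality, functions are real-valued.

\subsection{Setting and main result}
We adopt the setting of \cite{MR}. Let $\omega\in(0,2\pi)$ and $G:=(0,\omega)$. In polar coordinates $(r,\phi)$, define
\[
\C:=\{r>0,\ \phi\in G\},\qquad \C_R:=\C\cap B_R(0),\qquad A(a,b):=\C\cap\{a<r<b\}.
\]
We consider the problem
\begin{equation}\label{eq:problem}
-\Delta u=f\ \text{ in }\C_R,\qquad u=0\ \text{ on }\Gamma_D,\qquad \partial_nu=0\ \text{ on }\Gamma_N
\end{equation}
in three cases, each with its own exponent $\lambda$:
\begin{itemize}
\item \emph{Dirichlet case:} both straight sides of $\C_R$ belong to $\Gamma_D$, and $\lambda:=\pi/\omega$;
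\item \emph{Neumann case:} both straight sides belong to $\Gamma_N$, and $\lambda:=\pi/\omega$;
\item \emph{mixed case:} $\Gamma_D$ is the side $\phi=0$, $\Gamma_N$ is the side $\phi=\omega$, and $\lambda:=\pi/(2\omega)$.
\end{itemize}
Let $H^1_D(\C_R)$ be the space of functions in $H^1(\C_R)$ that vanish on $\Gamma_D$ and on the arc $r=R$, and let $H^{-1}_D(\C_R)$ be its dual. We call $u\in H^1(\C_R)$ a \emph{solution on $\C_R$ with right-hand side $f$} if $u=0$ on $\Gamma_D$ and
\[
\int_{\C_R}\nabla u\cdot\nabla v=\langle f,v\rangle\qquad\text{for all }v\in H^1_D(\C_R).
\]
No condition is imposed on $u$ on the arc, so a solution remains a solution on every smaller cone.

\begin{theorem}[Shift theorem, {\cite[Thm.~1.1]{MR}}]\label{thm:main}
Let $\omega\in(0,2\pi)$, $0<R'<R$, and $\chi_R\in C_0^\infty(B_R(0))$ with $\chi_R\equiv1$ on $B_{R'}(0)$. Set
\[
\mathcal B:=\begin{cases}
\widetilde B^{\lambda-1}_{2,1}(\C_R)&\text{in the mixed case with }\omega\ge\pi/2,\\
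B^{\lambda-1}_{2,1}(\C_R)&\text{in all other cases.}
\end{cases}
\]
If $u\in H^1(\C_R)$ solves \eqref{eq:problem} with $f\in H^{-1}_D(\C_R)$ and $\chi_Rf\in\mathcal B$, then $u\in B^{\lambda+1}_{2,\infty}(\C_{R'})$ and
\[
\|u\|_{B^{\lambda+1}_{2,\infty}(\C_{R'})}\lesssim\|\chi_Rf\|_{\mathcal B}+\|u\|_{H^1(\C_R)} .
\]
The implied constant depends only on $\omega$, $R$, $R'$, and $\chi_R$.
\end{theorem}

The proof is prepared in Section~\ref{sec:smooth} and completed in Section~\ref{sec:besov}.

\begin{remark}\label{rem:data}
In the Dirichlet and Neumann cases we have $\lambda>1/2$. Hence \eqref{eq:tilde} shows that, in all three cases,
\[
\mathcal B=\widetilde B^{\lambda-1}_{2,1}(\C_R)\ \text{ if }\lambda\le1,\qquad
\mathcal B=B^{\lambda-1}_{2,1}(\C_R)\subset L^2(\C_R)\ \text{ if }\lambda>1 .
\]
In particular, $\mathcal B\subset(H^1(\C_R))^\star$. As usual, $\chi_Rf\in\mathcal B$ means that the functional $v\mapsto\langle f,\chi_Rv\rangle$ on $H^1_D(\C_R)$ is given by an element of $\mathcal B$, which is again denoted by $\chi_Rf$.
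\end{remark}

\section{Smooth right-hand sides}\label{sec:smooth}

For the rest of the paper we fix
\[
k:=\lfloor\lambda\rfloor,\qquad m:=k+2,\qquad \beta:=m-1-\lambda\in(0,1].
\]
In this section, the constants implied by $\lesssim$ depend only on $\omega$.

Let $L$ be the self-adjoint operator $-d^2/d\phi^2$ on $G$ with the boundary conditions that \eqref{eq:problem} induces at $\phi=0$ and $\phi=\omega$. In all three cases, $\lambda^2$ is the smallest positive eigenvalue of $L$. Its eigenspace is spanned by $\Phi:=\cos(\lambda\phi)$ in the Neumann case and by $\Phi:=\sin(\lambda\phi)$ otherwise. Consequently, every $a\in H^1(G)$ that vanishes at the Dirichlet endpoints satisfies Wirtinger's inequality
\begin{equation}\label{eq:wirtinger}
\lambda\|a-\bar a\|_{L^2(G)}\le\|a'\|_{L^2(G)},
\end{equation}
where $\bar a$ is the mean of $a$ in the Neumann case and $\bar a:=0$ otherwise.

\subsection{Regularity away from the apex}
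We first record standard elliptic regularity in scaled form.

\begin{lemma}\label{lem:flat}
Let $0<\rho<b$, and let $u$ be a solution on $\C_{b+\rho}$ with right-hand side $f\in H^k(\C_{b+\rho})$. Then
\[
\rho^{m-1}\|\nabla^mu\|_{L^2(A(\rho,b))}\lesssim\|\nabla u\|_{L^2(\C_{b+\rho})}+\sum_{j=0}^k\rho^{j+1}\|\nabla^jf\|_{L^2(\C_{b+\rho})} .
\]
\end{lemma}

\begin{proof}
Let $D_1\subset D_2$ be concentric discs or half-discs of radii $1$ and $2$. Let $v\in H^1(D_2)$ solve $-\Delta v=g\in H^k(D_2)$ weakly, with a homogeneous Dirichlet or Neumann condition on the diameter in the case of half-discs. Then $v\in H^{k+2}(D_1)$ and
\[
\|v\|_{H^{k+2}(D_1)}\lesssim\|v\|_{H^1(D_2)}+\|g\|_{H^k(D_2)},
\]
see \cite[Thms.~4.16, 4.18]{McLean}. We apply Poincar\'e's inequality, after subtracting the mean of $v$ if there is no Dirichlet condition, and obtain
\begin{equation}\label{eq:flat}
\|\nabla^mv\|_{L^2(D_1)}\lesssim\|\nabla v\|_{L^2(D_2)}+\|g\|_{H^k(D_2)} .
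\end{equation}
Fix a small $\varepsilon>0$ depending only on $\omega$. Cover the points of $A(\rho,b)$ within distance $\varepsilon\rho/2$ of the sides by half-discs of radius $\varepsilon\rho$ centered on the sides, and the remaining points by discs of radius $\varepsilon\rho/8$. This can be done so that the doubled discs and half-discs lie in $\C_{b+\rho}$ and have bounded overlap. Now scale \eqref{eq:flat} to each of them, square, and sum.
\end{proof}

\subsection{Regularity near the apex}
If the right-hand side is small enough at the apex, then the energy decays at the same rate as that of $r^\lambda\Phi$.

\begin{lemma}\label{lem:energy}
Let $w$ be a solution on $\C_2$ with right-hand side $g\in L^2(\C_2)$. Assume that $\|\nabla w\|_{L^2(\C_2)}\le M$ and $\|g\|_{L^2(\C_r)}\le Mr^k$ for $0<r\le2$. Then
\[
\|\nabla w\|_{L^2(\C_r)}\lesssim Mr^\lambda,\qquad 0<r\le2 .
\]
\end{lemma}

\begin{proof}
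We may assume $M=1$. The function $E(r):=\|\nabla w\|^2_{L^2(\C_r)}$ is absolutely continuous, with
\[
rE'(r)=\int_G\bigl(|r\partial_rw|^2+|\partial_\phi w|^2\bigr)\,d\phi .
\]
Given $r\in(0,2)$, let $c$ be the constant $\bar a$ of \eqref{eq:wirtinger} for $a=w(r,\cdot)$. Test the equation with $\psi_\delta\,(w-c)$, where $\psi_\delta$ is the piecewise linear radial function that drops from $1$ to $0$ between the radii $r$ and $r+\delta$. Letting $\delta\to0$ gives, for almost every $r$,
\[
E(r)=\int_G(w-c)\,r\partial_rw\,d\phi+\int_{\C_r}g\,(w-c).
\]
By \eqref{eq:wirtinger}, the first term is at most
\[
\frac1\lambda\|\partial_\phi w\|_{L^2(G)}\|r\partial_rw\|_{L^2(G)}\le\frac{r}{2\lambda}E'(r).
\]
The function $w-c$ vanishes on a side of $\C_r$ or has mean zero on its arc. Poincar\'e's inequality on $\C_1$ and scaling therefore give $\|w-c\|_{L^2(\C_r)}\lesssim rE(r)^{1/2}$. Together,
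\[
2\lambda E\le rE'+Cr^{k+1}E^{1/2}.
\]
Hence $y(r):=1+r^{-2\lambda}E(r)$ satisfies
\[
y'=r^{-2\lambda-1}(rE'-2\lambda E)\ge-Cr^{k-\lambda}\bigl(r^{-2\lambda}E\bigr)^{1/2}\ge-Cr^{k-\lambda}y .
\]
Since $k-\lambda>-1$, integrating $(\ln y)'$ over $(r,2)$ shows $y(r)\lesssim y(2)\le2$.
\end{proof}

When $\lambda\ge2$, a smooth right-hand side meets the hypothesis of Lemma~\ref{lem:energy} once a Taylor polynomial has been subtracted. The next lemma takes care of that polynomial.

\begin{lemma}\label{lem:polynomial}
Let $n$ be an integer with $2\le n\le\lambda$, and let $p$ be a homogeneous polynomial of degree $n-2$. Then there is a solution $P$ on $\C_2$ with right-hand side $p$ such that $r^{m-\lambda}\nabla^mP$ is bounded.
\end{lemma}

\begin{proof}
\emph{The case $n<\lambda$:} The homogeneous polynomials $r^na(\phi)$ of degree $n$ that satisfy the two boundary conditions form a space of dimension at least $n-1$. The Laplacian is injective on this space, because $n^2$ is not an eigenvalue of $L$. It therefore maps onto the $(n-1)$-dimensional space of homogeneous polynomials of degree $n-2$. This gives a solution with $\nabla^mP=0$.

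\emph{The case $n=\lambda$:} Now $r^n\Phi$ is a harmonic polynomial. For $P:=r^na(\phi)+c\,r^n\Phi\ln r$ we compute
\[
-\Delta P=r^{n-2}\bigl(-a''-n^2a-2nc\,\Phi\bigr).
\]
Write $p=r^{n-2}p_0(\phi)$, and choose $c$ so that $p_0+2nc\,\Phi$ is orthogonal to $\Phi$ in $L^2(G)$. Then $(L-n^2)a=p_0+2nc\,\Phi$ has a solution $a\in C^\infty(\overline G)$, and $P\in H^2(\C_2)$ satisfies the equation and the boundary conditions. Since $\nabla^m(r^n\Phi)=0$, no logarithm remains in $\nabla^mP$. Thus $\nabla^mP$ is $r^{\lambda-m}$ times a smooth function of $\phi\in\overline G$.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $u$ be a solution on $\C_2$ with right-hand side $f\in H^m(\C_2)$. Then
\[
\|\nabla^mu\|_{L^2(A(t,1))}\lesssim t^{-\beta}\bigl(\|\nabla u\|_{L^2(\C_2)}+\|f\|_{H^m(\C_2)}\bigr),\qquad 0<t<1 .
\]
\end{corollary}

\begin{proof}
Denote the expression in parentheses by $M$. By Sobolev's embedding theorem, $\|f\|_{C^k(\overline{\C_2})}\lesssim M$. Let $p$ be the Taylor polynomial of $f$ at the origin of degree $k-2$, with $p=0$ if $k\le1$. Then $g:=f-p$ satisfies $|\nabla^jg|\lesssim Mr^{k-1-j}$ for $j<k$ and $|\nabla^kg|\lesssim M$. Hence
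\begin{equation}\label{eq:taylor}
\|\nabla^jg\|_{L^2(\C_r)}\lesssim Mr^{k-j},\qquad 0\le j\le k,\quad 0<r\le2 .
\end{equation}
Apply Lemma~\ref{lem:polynomial} to each monomial of degree at most $k-2$. A linear combination of these finitely many functions is a solution $P$ with right-hand side $p$ and
\[
\|\nabla P\|_{L^2(\C_2)}\lesssim M,\qquad |\nabla^mP|\lesssim Mr^{\lambda-m}.
\]
The difference $w:=u-P$ is a solution with right-hand side $g$. For $0<\rho\le1/2$, Lemma~\ref{lem:flat} with $b=2\rho$, Lemma~\ref{lem:energy}, and \eqref{eq:taylor} yield
\[
\rho^{m-1}\|\nabla^mw\|_{L^2(A(\rho,2\rho))}\lesssim\|\nabla w\|_{L^2(\C_{3\rho})}+M\rho^{k+1}\lesssim M\rho^\lambda .
\]
The pointwise bound on $\nabla^mP$ gives $\rho^{m-1}\|\nabla^mP\|_{L^2(A(\rho,2\rho))}\lesssim M\rho^\lambda$ as well. Thus $\|\nabla^mu\|_{L^2(A(\rho,2\rho))}\lesssim M\rho^{-\beta}$. Since $\beta>0$, summing over the radii $\rho=2^{-i}>t/2$, $i\ge1$, completes the proof.
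\end{proof}

\section{Right-hand sides in Besov spaces}\label{sec:besov}

\subsection{A parameter-dependent estimate}
Corollary~\ref{cor:smooth} asks for more regularity of $f$ than Theorem~\ref{thm:main} provides. After a dilation, the surplus derivatives carry a small factor.

\begin{proposition}\label{prop:key}
Let $0<R'<R$, and let $u$ be a solution on $\C_R$ with right-hand side $f\in H^m(\C_R)$. Then, for all $h\in(0,1]$,
\begin{equation}\label{eq:key}
\|u\|_{B^{\lambda+1}_{2,\infty}(\C_{R'})}\lesssim h^{-\lambda}J,\qquad J:=\|u\|_{H^1(\C_R)}+h^{m+1}\|f\|_{H^m(\C_R)} .
\end{equation}
The implied constant depends only on $\omega$, $R$, and $R'$.
\end{proposition}

\begin{proof}
After multiplying $h$ by a fixed constant, we may assume $mh\le R-R'$. Put $b:=R'+(m-1)h$, so that $2h<b+h\le R$. The equation gives $\|f\|_{H^{-1}(\C_R)}\lesssim\|u\|_{H^1(\C_R)}$. Hence \eqref{eq:interpolation}, applied to the pair $(H^{-1}(\C_R),H^m(\C_R))$ with $t=h^{m+1}$, shows
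\begin{equation}\label{eq:intermediate}
h^{j+1}\|\nabla^jf\|_{L^2(\C_R)}\lesssim J,\qquad 0\le j\le m .
\end{equation}

\emph{Step 1 (dilation):} The function $\widehat u(\bx):=u(h\bx)$ is a solution on $\C_2$ with right-hand side $\widehat f(\bx):=h^2f(h\bx)$, and
\[
\|\nabla\widehat u\|_{L^2(\C_2)}=\|\nabla u\|_{L^2(\C_{2h})}\lesssim J,\qquad
\|\nabla^j\widehat f\|_{L^2(\C_2)}=h^{j+1}\|\nabla^jf\|_{L^2(\C_{2h})}\lesssim J
\]
for $0\le j\le m$. For $0<t<h$, Corollary~\ref{cor:smooth} therefore gives
\[
\|\nabla^mu\|_{L^2(A(t,h))}=h^{1-m}\|\nabla^m\widehat u\|_{L^2(A(t/h,1))}\lesssim h^{1-m}(h/t)^{\beta}J .
\]
On the remaining region, Lemma~\ref{lem:flat} with $\rho=h$ and \eqref{eq:intermediate} give $\|\nabla^mu\|_{L^2(A(h,b))}\lesssim h^{1-m}J$. Since $1-m+\beta=-\lambda$, we conclude
\begin{equation}\label{eq:growth}
\|\nabla^mu\|_{L^2(A(t,b))}\lesssim t^{-\beta}h^{-\lambda}J,\qquad 0<t<h .
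\end{equation}

\emph{Step 2 (translation):} Let $\be:=(\cos(\omega/2),\sin(\omega/2))$ be the bisector of $\C$, and set $u_\sigma(\bx):=u(\bx+\sigma\be)$ for $\bx\in\C_{R'}$ and $0\le\sigma\le(m-1)h$. Adding $\sigma\be$ to a point of $\C$ does not increase its angle with $\be$, so $\C+\sigma\be\subset\C$. Since $\omega<2\pi$, the number $\kappa:=\operatorname{dist}(-\be,\C)$ lies in $(0,1]$, and $|\bx+\sigma\be|\ge\kappa\sigma$ for $\bx\in\C$. For $\sigma>0$ we thus have $\C_{R'}+\sigma\be\subset A(\kappa\sigma/m,b)$ with $\kappa\sigma/m<h$. By \eqref{eq:growth},
\begin{equation}\label{eq:translate}
\|u_\sigma\|_{H^m(\C_{R'})}\lesssim\|u\|_{L^2(\C_R)}+\|\nabla^mu\|_{L^2(A(\kappa\sigma/m,b))}\lesssim\sigma^{-\beta}h^{-\lambda}J,\qquad 0<\sigma\le(m-1)h .
\end{equation}

\emph{Step 3 (the $K$-functional):} We have $B^{\lambda+1}_{2,\infty}(\C_{R'})=(H^1(\C_{R'}),H^m(\C_{R'}))_{\lambda/(m-1),\infty}$. In terms of the $K$-functional of this pair, \eqref{eq:key} reads
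\begin{equation}\label{eq:K}
K(t^{m-1},u)\lesssim(t/h)^\lambda J,\qquad t>0 .
\end{equation}
For $t\ge h$ this follows from $K(t^{m-1},u)\le\|u\|_{H^1(\C_{R'})}$. For $t<h$, consider the difference of order $m-1$,
\[
d:=\sum_{j=0}^{m-1}(-1)^j\binom{m-1}{j}u_{jt}
=\int_{(0,t)^{m-1}}(-\partial_{\be})^{m-1}u_{s_1+\dots+s_{m-1}}\,ds .
\]
The integral representation results from applying the fundamental theorem of calculus $m-1$ times. This is legitimate because the segments involved lie in $\C_b$ and $u\in H^m_{\mathrm{loc}}(\C_b)$. The function $u-d$ is a linear combination of $u_t,\dots,u_{(m-1)t}$. Hence \eqref{eq:translate} gives
\begin{align*}
t^{m-1}\|u-d\|_{H^m(\C_{R'})}&\lesssim t^{m-1-\beta}h^{-\lambda}J,\\
\|d\|_{H^1(\C_{R'})}&\lesssim h^{-\lambda}J\int_{(0,t)^{m-1}}(s_1+\dots+s_{m-1})^{-\beta}\,ds\lesssim t^{m-1-\beta}h^{-\lambda}J .
\end{align*}
The last integral converges because $m-1-\beta=\lambda>0$. Adding the two bounds proves \eqref{eq:K}.
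\end{proof}

\subsection{Proof of the shift theorem}
It remains to sum \eqref{eq:key} over dyadic values of $h$ and to localize.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
X_0:=\widetilde H^{-1}(\C_R),\qquad X_1:=H^m(\C_R),\qquad \theta:=\frac{\lambda}{m+1},
\]
where $X_1$ is embedded in $X_0=(H^1(\C_R))^\star$ through $L^2(\C_R)$.

\emph{Step 1 (the data space):} We claim that $\mathcal B\subset X_{\theta,1}$ continuously. Since $\widetilde H^m(\C_R)\subset X_1$, we have
\[
\widetilde B^{s-1}_{2,q}(\C_R)=(X_0,\widetilde H^m(\C_R))_{s/(m+1),q}\subset X_{s/(m+1),q},\qquad 0<s<m+1 .
\]
By Remark~\ref{rem:data}, this proves the claim for $\lambda\le1$. It also shows $L^2(\C_R)\subset X_{1/(m+1),2}$. For $\lambda>1$, reiteration then gives
\[
\mathcal B=(L^2(\C_R),X_1)_{(\lambda-1)/m,1}\subset(X_{1/(m+1),2},X_1)_{(\lambda-1)/m,1}=X_{\theta,1}.
\]

\emph{Step 2 (summation):} For $g\in X_0$, let $Tg$ be the unique solution on $\C_R$ with right-hand side $g$ that lies in $H^1_D(\C_R)$. By the Lax--Milgram lemma, $T:X_0\to H^1(\C_R)$ is well defined and bounded. Let $g\in X_{\theta,1}$, and write $g=\sum_ig_i$ as in \eqref{eq:J} with $\mu=2^{m+1}$. Proposition~\ref{prop:key}, applied to $Tg_i$ with $h=2^{-i}$, gives
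\[
\sum_{i\ge0}\|Tg_i\|_{B^{\lambda+1}_{2,\infty}(\C_{R'})}\lesssim\sum_{i\ge0}2^{i\lambda}\bigl(\|g_i\|_{X_0}+2^{-i(m+1)}\|g_i\|_{X_1}\bigr)\lesssim\|g\|_{X_{\theta,1}} .
\]
The series $\sum_iTg_i$ thus converges in $B^{\lambda+1}_{2,\infty}(\C_{R'})$. It converges to $Tg$ in $H^1(\C_R)$, and so
\begin{equation}\label{eq:T}
\|Tg\|_{B^{\lambda+1}_{2,\infty}(\C_{R'})}\lesssim\|g\|_{X_{\theta,1}} .
\end{equation}

\emph{Step 3 (localization):} The function $\chi_R$ has no zeros in a neighborhood of the closure of $B_{R'}(0)$. Hence there are $R''\in(R',R)$ and $\eta\in C_0^\infty(\R^2)$ with $\eta\chi_R\equiv1$ on $B_{R''}(0)$. Put $g:=\eta\,(\chi_Rf)$. Multiplication by $\eta$ is bounded on $X_0$ and on $X_1$, so Step~1 gives
\begin{equation}\label{eq:g}
\|g\|_{X_0}\lesssim\|g\|_{X_{\theta,1}}\lesssim\|\chi_Rf\|_{\mathcal B}.
\end{equation}
The functionals $f$ and $g$ agree on the functions in $H^1_D(\C_{R''})$, extended by zero. Therefore $u-Tg$ is a solution on $\C_{R''}$ with right-hand side $0$. Proposition~\ref{prop:key}, with $R''$ in place of $R$ and $h=1$, yields
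\[
\|u-Tg\|_{B^{\lambda+1}_{2,\infty}(\C_{R'})}\lesssim\|u-Tg\|_{H^1(\C_{R''})}\lesssim\|u\|_{H^1(\C_R)}+\|g\|_{X_0}.
\]
Together with \eqref{eq:T} and \eqref{eq:g}, this proves the theorem.
\end{proof}

\end{document}
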